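\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\hD}{\widehat{\mathcal D}_Y}
\newcommand{\MIC}{\mathrm{MIC}}
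\newcommand{\qn}{\mathrm{qn}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pa}{\partial}
\newcommand{\isom}{\overset{\sim}{\longrightarrow}}

\begin{document}
\title{Frobenius descent to the level minus one\\ along Lagrangian subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shiho proved that a lift of Frobenius identifies quasi-nilpotent connections modulo $p^n$ with quasi-nilpotent $p$-connections. Quasi-nilpotence means that the $p$-support lies in the zero section of the cotangent bundle. We replace the zero section by any smooth affine Lagrangian $L$ which supports a module of multiplicity one: connections with $p$-support in $L$ are equivalent to quasi-nilpotent $p$-connections on a lift of $L$. For non-affine $L$ and $p\ge5$ we obtain a canonical equivalence for flat modules whose reduction is scheme-theoretically supported on $L$. For curves this works for all odd $p$ and lifts the spectral correspondence to the Witt vectors. We also prove a converse to Shiho's theorem, and show that the unrestricted equivalence fails modulo $p^2$ on every proper curve of genus at least two.
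\end{abstract}

\tableofcontents

\section*{Introduction}
Let $X$ be smooth of relative dimension $d$ over a base $S$ which is flat over $\Z/p^n$, and let $X_1'$ be the Frobenius twist of its reduction modulo $p$. For $n=1$, Ogus and Vologodsky \cite[2.11]{OV} showed that a lift of Frobenius modulo $p^2$ identifies quasi-nilpotent Higgs modules with quasi-nilpotent connections. Shiho \cite[3.1, 3.2]{Sh} extended this to all $n$. Suppose that $Y$ lifts $X_1'$, that $F\colon X\to Y$ lifts the relative Frobenius, that these data extend modulo $p^{n+1}$, and that the extended base embeds in a flat $p$-adic formal scheme. Then pull-back by the divided Frobenius is an equivalence
\begin{equation}\label{shiho}
\MIC^{(1)}(Y)^{\qn}\isom\MIC(X)^{\qn}
\end{equation}
from quasi-nilpotent integrable $p$-connections to quasi-nilpotent integrable connections.

Xu \cite{Xu} globalized this functor without a lift of Frobenius, under a stronger nilpotence condition. There are also a prismatic interpretation \cite{Og,Bh}, a $q$-analogue \cite{GLQ}, a logarithmic version \cite{Fe}, and, for $n=1$, a version which needs no lift of the base \cite{Te}. These equivalences all concern nilpotent $p$-curvature. In characteristic $p$ one knows how to go further: a connection on a curve whose $p$-curvature has a smooth spectral curve is described by a line bundle on that curve \cite{BB,Gr}. Modulo $p^n$, lattices over the Weyl algebra are compared with lattices over the $p$-Weyl algebra in \cite{MT}.

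In this paper we extend \eqref{shiho} to connections whose $p$-curvature is not nilpotent. A connection has a $p$-support in the cotangent bundle of $X_1'$, and it is quasi-nilpotent exactly when this support lies in the zero section. Let $L$ be any smooth Lagrangian in this cotangent bundle, and let $Y$ now denote a lift of $L$. Call a connection $M$ a quantization of $L$ if it is flat over $\Z/p^n$ and $M/pM$ is a vector bundle of the least possible rank $p^d$ on $L$. Our first result (Theorem \ref{A}) says that, if $L$ is affine and has a quantization, there is an equivalence
\begin{equation}\label{main}
\MIC^{(1)}(Y)^{\qn}\isom\MIC(X)_L,
\end{equation}
where the target consists of all quasi-coherent connections with $p$-support in $L$. It holds for all $p$ and over every flat affine base. The map $L\to X_1'$ may be ramified, and need not be finite or dominant. The existence of a quantization is necessary for an equivalence of the type we construct. It is automatic for curves over $W_n(\overline{\F}_p)$. For the zero section, Shiho's functor is of this type (Proposition \ref{shihoP}).

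The second result removes the affineness (Theorem \ref{B}). Suppose that $X$, $Y$ and $M$ are given over a $p$-adic formal base and that $p\ge5$. Then the local functors \eqref{main} glue canonically on the modules which are flat over $\Z/p^j$, $1\le j\le\infty$, and whose reduction is killed by the ideal of $L$. For $p=3$ the same holds if $j=\infty$ or $d=1$. In particular, let $p$ be odd, let $X$ be a proper curve over $W(\overline{\F}_p)$, and let $L$ be a smooth connected spectral curve. Then \emph{connections on $X$ whose reduction has spectral curve $L$ are equivalent to line bundles with connection on $Y$} (Corollary \ref{curves}).

One would like \eqref{main} to hold for all modules without any affineness or lift of Frobenius. Our third result (Theorem \ref{C}) shows that this is false, even for functors which ignore tensor products. For a proper curve of genus at least two and any smooth spectral curve, no equivalence of stacks \eqref{main} exists modulo $p^2$, although for the zero section one exists modulo $p$. In any dimension, an equivalence of stacks \eqref{shiho} modulo $p^3$ which is $\cO_{X_1'}$-linear modulo $p$ forces Frobenius to lift. The corresponding obstruction for tensor equivalences is visible in the Hodge--Tate gerbe; see \cite{Yu}.

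Several ideas come from earlier work. Dodd \cite{Do} uses a completion of the ring of differential operators in mixed characteristic to reduce the local lifts of a splitting bundle on a Lagrangian to those of the trivial connection; the first half of the proof of Proposition \ref{local} is a version of this reduction. The central elements of Lemma \ref{central} appear in \cite{SV}, and the bracket $[a,b]/p$ in \cite{BK}. Section 3 is a quantum form of the classical theory of generating functions. Theorem \ref{B} is modelled on results for deformation quantizations with a formal parameter \cite{DS,BGKP,BC,Mu}, and for the zero section it is close to Berthelot's Frobenius descent \cite{Be} and to \cite{Xu}. We do not treat singular Lagrangians, nor the case $p=2$ of Theorem \ref{B}.

Section 1 sets up the categories and the bimodules which compare them. Section 2 constructs such bimodules locally, and Section 3 determines the group which measures their non-uniqueness. Sections 4, 5 and 6 prove the three results above, in that order.

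\section*{Convention}
We fix a prime $p$ and $2\le n\le\infty$. ``Flat over $\Z/p^\infty$'' means $p$-torsion free and $p$-adically complete. When $n=\infty$, schemes are $p$-adic formal schemes, and quasi-coherence is required modulo every power of $p$. We often use that a map between modules flat over $\Z/p^n$ is bijective if it is bijective modulo $p$.

The base $S$ is affine with ring $R$, flat over $\Z/p^n$. Smooth schemes are separated and quasi-compact. For schemes, a subscript $j$ denotes reduction modulo $p^j$. Connections and $p$-connections are integrable unless otherwise stated, and the underlying modules are quasi-coherent. All sheaves are Zariski sheaves.

\section{Connections with given $p$-support}

In this section we define the two categories to be compared and describe them by completed rings of differential operators. We then introduce descent bimodules and relate them to Shiho's functor.

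Let $X$ be smooth over $S$ of relative dimension $d$, let $\cD$ be its sheaf of crystalline differential operators, and let $\T$ be the cotangent bundle of $X_1'$ over $S_1$. The sheaf $\cD/p$ is an Azumaya algebra of degree $p^d$ over $\cO_\T$ (\cite[2.2.3]{BMR}, \cite[2.1]{OV}). If $t_1,\dots,t_d$ are coordinates on $X$, then the $t_i^p,\pa_i^p$ are canonical coordinates on $\T$, and the $t^\alpha\pa^{\alpha'}$ with $0\le\alpha_i,\alpha_i'<p$ form a basis of $\cD/p$ over $\cO_\T$.

\begin{lemma}\label{central}
If an element $z$ of a ring $C$ is central modulo $p$, then $z^{p^{j-1}}$ is central modulo $p^j$.
\end{lemma}
\begin{proof}
Let $r$ be right multiplication by $z$. It commutes with $\ad z$, and $\ad(z^p)=(r+\ad z)^p-r^p$. Hence $[z,C]\subset p^jC$ with $j\ge1$ implies $[z^p,C]\subset p^{j+1}C$.
\end{proof}

So we can localize $\cD/p^j$ at a function on $\T$ by inverting a central power of a lift, and the result does not depend on the lift. In this way $\cD/p^j$ and its quasi-coherent modules become sheaves on $\T$; the sheaf property follows by filtering by powers of $p$. The support of such a module is its \emph{$p$-support}.

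Fix a \emph{smooth Lagrangian} $L\subset\T$: a closed subscheme, smooth over $S_1$ of relative dimension $d$, on which the symplectic form vanishes. Let $I_L$ be its ideal and $\hO$ the completion of $\cO_\T$ along $L$. Let $\cJ\subset\cD$ be the inverse image of $I_L\cdot\cD/p$, and let $\cE$ be the $\cJ$-adic completion of $\cD$, a sheaf on $L$. We write $\cJ$ also for the corresponding ideal of $\cE$.

Locally $I_L$ is generated by a regular sequence $z_1,\dots,z_d$. For lifts $\tilde z_i$, the ideals $(p^j,\tilde z_1^{p^N},\dots,\tilde z_d^{p^N})$ with $N\ge j$, $j\le n$, are cofinal with the powers of $\cJ$, and the quotients are flat over $\Z/p^j$. Hence $\cE$ is flat over $\Z/p^n$, and $\cE/p$ is an Azumaya algebra over $\hO$.

We denote by $\MIC(X)_L$ the category of connections killed by a power of $p$ whose $p$-support is contained in $L$. These are the quasi-coherent $\cE$-modules killed by a power of $p$ which are \emph{discrete}, that is, each section is locally killed by a power of $\cJ$. For the zero section we get $\MIC(X)^{\qn}$.

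Let $Y$ be a smooth lift of $L$ over $S$. Let $\cD_Y^{(-1)}$ be the ring generated by $\cO_Y$ and the tangent sheaf $T_Y$, with the usual relations except that commutators are multiplied by $p$. Its modules are the $p$-connections. Let $\cA$ be its completion for the ideal $\cI=(p,T_Y)$. In coordinates $x_1,\dots,x_d$ on $Y$, the sections of $\cA$ are the formal series $\sum f_\alpha\theta^\alpha$ with $f_\alpha\in\cO_Y$, and
\[
[\theta_i,\theta_l]=0,\qquad[\theta_i,f]=p\,\pa f/\pa x_i .
\]
Thus $\cA/p$ is commutative and $\cA/\cI=\cO_L$. The left ideal $\cK=\cA T_Y$ consists of the series without constant term, and $\cA/\cK=(\cO_Y,pd)$. The category $\MIC^{(1)}(Y)^{\qn}$ is that of discrete quasi-coherent $\cA$-modules killed by a power of $p$. Both categories are the global objects of stacks on $L$.

\begin{definition}
A quantization of $L$ is a connection $M$ on $X$, flat over $\Z/p^n$, such that $M/pM$ is killed by $I_L$ and is locally free of rank $p^d$ over $\cO_L$.
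\end{definition}

For such $M$ we have $\cE/\cJ=\End_{\cO_L}(M/pM)$.

\begin{example}
The module $\cO_X$ is a quantization of the zero section. More generally, for a smooth closed subscheme $Z\subset X$, the $\cD$-module direct image of $\cO_Z$ quantizes the conormal bundle of $Z_1'$.

Let $S_1$ be the spectrum of a field, and let $M$ be a vector bundle of rank $r$ with connection. Suppose that the scheme-theoretic support of $M/pM$ in $\T$ is a smooth Lagrangian $L$ of degree $r$ over $X_1'$. Then $M$ is a quantization of $L$. Indeed, $M/pM$ is maximal Cohen--Macaulay on $L$, hence locally free, and its rank is a positive multiple of $p^d$ which the degree forces to be $p^d$.
\end{example}

\begin{definition}
A descent bimodule is a sheaf $P$ of $(\cE,\cA)$-bimodules over $R$ such that
\begin{enumerate}
\item $P$ is locally free of rank $p^d$ over $\cA$, and $\cE\to\End_\cA(P)$ is an isomorphism;
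\item $\cJ P=P\cI$, and the two actions of $\cO_L$ on $P/\cJ P$ agree.
\end{enumerate}
It is pointed by $M$ if we are given an $\cE$-linear surjection $\epsilon\colon P\to M$ with kernel $P\cK$.
\end{definition}

\begin{proposition}\label{morita}
A descent bimodule $P$ defines an equivalence of stacks $N\mapsto P\otimes_\cA N$ from $\MIC^{(1)}(Y)^{\qn}$ to $\MIC(X)_L$, and $P/P\cK$ is a quantization of $L$.
\end{proposition}
\begin{proof}
Locally $\cE$ is the ring of matrices of size $p^d$ over $\cA$, and $\cJ$ consists of the matrices with entries in $\cI$. So the functor is a Morita equivalence which preserves discreteness. A discrete module is quasi-coherent if and only if the graded pieces of its filtration by the annihilators of the powers of $\cI$ (resp.\ $\cJ$) are quasi-coherent on $L$. By (2) this condition is preserved. Finally $P/P\cK$ is locally a direct sum of $p^d$ copies of $\cO_Y$.
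\end{proof}

The next statement recovers \eqref{shiho} for quasi-coherent modules, without embedding the base in a formal scheme. Modulo $p$ the argument is that of \cite{OV}.

\begin{proposition}\label{shihoP}
Let $L$ be the zero section and $F\colon X\to Y$ a lift of the relative Frobenius. Suppose that $S,X,Y,F$ extend flatly modulo $p^{n+1}$. Then $P=\cO_X\otimes_{\cO_Y}\cA$, with the connection obtained by applying Shiho's functor to $\cA$, is a descent bimodule.
\end{proposition}
\begin{proof}
Since $F$ is finite flat, $P$ is locally free of rank $p^d$ over $\cA$. Choose coordinates with $F^*x_l=t_l^p+pg_l$ modulo $p^2$, and put $\zeta_{il}=\delta_{il}t_i^{p-1}+\pa_ig_l$. On $P/p$ the operator $\pa_i$ acts as $\pa_i+\sum_l\zeta_{il}\theta_l$. By Jacobson's formula $\pa_i^p$ acts as $-\theta_i+\sum_l\zeta_{il}^p\theta_l^p$. Hence $\cE$ acts on $P$, condition (2) holds, and the induced map $\hO\to\cA/p$ is bijective. Then $\cE/p\to\End_{\cA}(P/p)$ is a homomorphism of Azumaya algebras of equal degree, so it is bijective. We conclude by flatness.
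\end{proof}

We shall lift \'etale algebras into non-commutative rings by the following lemma.

\begin{lemma}\label{lift}
Let $O$ be \'etale over $R[x_1,\dots,x_d]$. Let $C$ be an $R$-algebra, complete for a two-sided ideal $J$ containing $p$, and let $c_1,\dots,c_d\in C$ commute. Let $\bar\phi\colon O\to C/J$ be an $R$-algebra map with $\bar\phi(x_i)=c_i$. Suppose that every $\bar\phi(f^p)$ lifts to an element of $C$ which is central modulo $p$. Then $\bar\phi$ has a unique lift $\phi\colon O\to C$ with $\phi(x_i)=c_i$. If $v\in C$ satisfies $[v,c_i]=r_i\in R$ for all $i$, then
$[v,\phi(f)]=\sum_ir_i\,\phi(\pa f/\pa x_i)$.
\end{lemma}
\begin{proof}
We may assume that $J$ is nilpotent, and then that $p$ is nilpotent in $R$. Let $C'$ be the commutative subring generated by the centre and the $c_i$. For every $N$, the algebra $O$ is generated over $R[x]$ by $p^N$-th powers. By Lemma \ref{central}, $\bar\phi$ therefore takes values in $C'/(C'\cap J)$, and by \'etaleness it has a unique lift to $C'$ with $x_i\mapsto c_i$.

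Let $\phi'$ be any lift with $x_i\mapsto c_i$. Write $\phi'(f^p)=z+y$ with $z$ central modulo $p$ and $y\in J$. A high $p$-th power of $z+y$ is congruent modulo $p$ to that of $z$, so a still higher one is central. Thus $\phi'(O)\subset C'$ and $\phi'=\phi$. Finally $\ad v$ preserves $C'$, and a derivation $O\to C'$ is determined by its values on the $x_i$.
\end{proof}

\section{The local structure along a Lagrangian}

In this section we fix a quantization $M$. We show that descent bimodules pointed by $M$ exist locally on $L$, and compare two of them.

\begin{proposition}\label{local}
Every point of $L$ has a neighbourhood on which there is a descent bimodule pointed by $M$.
\end{proposition}
\begin{proof}
\emph{Step 1: a partial Fourier transform.}
Choose coordinates $t_i$ on $X$. A Lagrangian subspace of a symplectic vector space is transversal to one of the $2^d$ coordinate Lagrangian subspaces. So for each $i$ we can choose $(u_i,v_i)$ among $(t_i,\pa_i)$ and $(\pa_i,-t_i)$ in such a way that the $u_i^p|_L$ are coordinates on an affine neighbourhood $U$ of the point. The $u_i$ commute, the $v_i$ commute, and $[v_i,u_l]=\delta_{il}$. After replacing some $u_i$ by $u_i+1$ and shrinking $U$, the $u_i^p|_L$ are units. Lift them to $x_i\in O:=\Gamma(U,\cO_Y)$. From now on we work with sections over $U$; all constructions commute with shrinking $U$.

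Let $s\colon O/p\to\hO$ be the section with $s(x_i)=u_i^p$. Then
\[
\hO=(O/p)[[z_1,\dots,z_d]],\qquad z_i=v_i^p-s(v_i^p|_L).
\]
The ring $B=O[u_1,\dots,u_d]/(u_i^p-x_i)$ is \'etale over $R[u]$, and $s$ extends to $B\to\cE/p$. By Lemma \ref{lift} this lifts to $B\to\cE$, with $[v_i,b]=\pa b/\pa u_i$.

\emph{Step 2: normalization by $M$.}
The ring $\cE/\cJ$ is free over $B/p$, and $M/pM$ is projective over $\cE/\cJ$. So $M/pM$ is projective over $B/p$, and its rank is one. After shrinking $U$, flatness shows that $M$ is free over $B$ on one generator $\mu$. Write $v_i\mu=g_i\mu$ with $g_i\in B$. As the $v_i$ commute, $\sum g_idu_i$ is closed. Hence the elements $w_i=v_i-g_i$ commute, and $w_i(b\mu)=(\pa b/\pa u_i)\mu$.

Modulo $p$, the element $w_i^p$ commutes with the $u_l$ and $w_l$, so it is central. By Jacobson's formula $w_i^p-v_i^p$ lies in $B/p$; being central, it lies in $s(O/p)$. As $w_i^p$ kills $M/pM$, we get $w_i^p\equiv z_i$.

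\emph{Step 3: an idempotent.}
The elements $\vartheta_i=u_iw_i$ commute, and
\begin{equation}\label{AS}
\vartheta_i^p-\vartheta_i\equiv u_i^pw_i^p\equiv x_iz_i\pmod p .
\end{equation}
So the primitive idempotents of $\F_p[\vartheta]/(\vartheta_i^p-\vartheta_i)$ lift to orthogonal idempotents $e_\alpha$, $\alpha\in\F_p^d$, in the closure of $\Z[\vartheta]$ in $\cE$. They have sum $1$ and satisfy $(\vartheta_i-\alpha_i)e_\alpha\in\cJ$. The $u_i$ are units and $u_i\vartheta_lu_i^{-1}=\vartheta_l-\delta_{il}$, so conjugation by the $u_i$ permutes the $e_\alpha$ transitively. Put $e=e_0$. Then $\cE e=\bigoplus_{0\le\alpha_i<p}u^\alpha e\cE e$, and $\cE$ is the endomorphism ring of this right $e\cE e$-module. Moreover $e(\cE/p)e=\hO e$, because $\cE/p$ is Azumaya of degree $p^d$.

For $f\in O$ we have $[\vartheta_i,f]=p\,x_i\,\pa f/\pa x_i$. Thus the subring of $\cE/\cJ^j$ generated by $O$ and the $\vartheta_i$ is commutative modulo $p$. It contains $e$, and Lemma \ref{central} shows that $e$ commutes with $O$. We obtain a continuous homomorphism
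\begin{equation}\label{chi}
\chi\colon\cA\longrightarrow e\cE e,\qquad f\mapsto fe,\quad x_i\theta_i\mapsto\vartheta_ie .
\end{equation}
Modulo $p$ it is an $O/p$-algebra map $(O/p)[[\theta]]\to(O/p)[[z]]$, and by \eqref{AS} it sends $x_i^{p-1}\theta_i^p-\theta_i$ to $z_i$. So it is bijective modulo $p$, hence bijective, and it maps $\cI$ onto $e\cJ e$.

Therefore $P=\cE e$ is a descent bimodule. We have $\vartheta_i\mu=0$ and $e\mu=\mu$. The map $\epsilon(q)=q\mu$ induces the bijection $P/P\cK=\bigoplus u^\alpha O\to B\mu=M$.
\end{proof}

\begin{definition}
Let $\widetilde G$ be the sheaf of $R$-algebra automorphisms of $\cA$ which preserve $\cI$ and induce the identity on $\cO_L$. Let $G\subset\widetilde G$ be the subgroup which preserves $\cK$.
\end{definition}

Call a \emph{cover} of $M$ a left $\cE$-module $P$, locally a direct summand of a finite free module, with a map $\epsilon\colon P\to M$ which induces $P/\cJ P\cong M/pM$. A pointed descent bimodule is a cover.

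\begin{lemma}\label{torsor}
Any two covers of $M$ are locally isomorphic. For a cover $(P,\epsilon)$, the sheaf of right $\cA$-module structures which make it a pointed descent bimodule is a $G$-torsor.
\end{lemma}
\begin{proof}
Let $(P',\epsilon')$ be another cover. On a small affine open set, $\epsilon'$ is surjective by completeness and $P$ is projective, so $\epsilon=\epsilon'g$ for some $g\colon P\to P'$. This $g$ is bijective modulo $\cJ$, hence bijective.

By Proposition \ref{local}, the sheaf in question is therefore locally non-empty, and $G$ acts on it. A section is an isomorphism $\cA\to\End_\cE(P)^{\mathrm{op}}$. It carries $\cI$ to the ideal of endomorphisms with image in $\cJ P$, compatibly with the actions of $\cO_L$. It carries $\cK$ to the set of endomorphisms $a$ with $\epsilon\circ a=0$. So two sections differ by a unique element of $G$.
\end{proof}

\section{Automorphisms of the ring of level minus one}

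In this section we describe $\widetilde G$ by differential forms on the cotangent bundle of $Y$. We deduce that $G$-torsors on affine schemes are trivial.

Filter $\cA$ by $\Fil^j=\sum_rp^r\cI^{j-2r}$, so that $\theta_i$ has degree $1$ and $p$ has degree $2$. Then $[\Fil^i,\Fil^j]\subset\Fil^{i+j+1}$ and
\[
\gr\cA=\Sym(T_L)\otimes\F_p[\pi]/(\pi^n),
\]
where $\pi$ is the class of $p$ (and $\pi^\infty=0$).

Every $\sigma\in\widetilde G$ preserves $\Fil$ and acts trivially on $\gr\cA$. Indeed, write $\sigma(\theta_i)\equiv\sum_lc_{il}\theta_l$ modulo $\Fil^2$. Since $\sigma(x_l)\equiv x_l$ modulo $\Fil^1$, the relation $[\sigma(\theta_i),\sigma(x_l)]=p\delta_{il}$ gives $pc_{il}\equiv p\delta_{il}$ modulo $\Fil^3$. As $n\ge2$, we get $c_{il}\equiv\delta_{il}$ modulo $p$.

Let $U\subset L$ be affine, with coordinates $x_i\in O=\Gamma(U,\cO_Y)$. Let $Q=O[[y_1,\dots,y_d]]$ be the ring of functions on the completed cotangent bundle. Filter it in the same way, so that $\gr Q=\gr\cA(U)$. A $1$-form
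\[
\beta=\sum_i(a_i\,dx_i+b_i\,dy_i),\qquad a_i,b_i\in Q,
\]
is said to lie in $\Fil^j$ if $a_i\in\Fil^j$ and $b_i\in\Fil^{j-1}$. We write $\beta=\sum_{k\ge0}\beta_k$ for its decomposition by weight, where $y_i$ and $dy_i$ have weight one. If $\iota$ is contraction with $\sum y_i\pa_{y_i}$, a form $\gamma$ of weight $k$ satisfies
\begin{equation}\label{cartan}
k\gamma=d\iota\gamma+\iota d\gamma .
\end{equation}

For $\sigma\in\widetilde G(U)$, the continuous map $\kappa\colon Q\to\cA(U)$ with $\kappa(fy^\alpha)=f\sigma(\theta)^\alpha$ induces the identity on graded rings, so it is a filtered bijection. Define a form $\beta(\sigma)\in\Fil^2$ by
\begin{equation}\label{ab}
\kappa(a_i)=\theta_i-\sigma(\theta_i),\qquad\kappa(b_i)=\sigma(x_i)-x_i .
\end{equation}

\begin{proposition}\label{forms}
The map $\sigma\mapsto\beta(\sigma)$ is a bijection from $\widetilde G(U)$ onto the set of $\beta\in\Fil^2$ with $p\,d\beta=0$. We have $\sigma\in G$ if and only if $\beta_0=0$.
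\end{proposition}
\begin{proof}
By the commutation rules, multiplications in $\cA(U)$ correspond under $\kappa$ to the following operators on $Q$:
\begin{equation}\label{ops}
\begin{array}{ll}
\text{left by }f\in O\colon\ f,&\quad\text{left by }\theta_i\colon\ y_i+p\pa_{x_i}+a_i,\\
\text{right by }\sigma(\theta_i)\colon\ y_i,&\quad\text{right by }\sigma(x_i)\colon\ x_i+p\pa_{y_i}+b_i .
\end{array}
\end{equation}
The commutators among the $2d$ operators in the second column are
\[
p(\pa_{x_i}a_l-\pa_{x_l}a_i),\qquad p(\pa_{y_i}b_l-\pa_{y_l}b_i),\qquad p(\pa_{x_i}b_l-\pa_{y_l}a_i).
\]
They must vanish, which says that $p\,d\beta=0$.

Conversely, let $\beta\in\Fil^2$ satisfy $p\,d\beta=0$. The first row of \eqref{ops} makes $Q$ a left $\cA(U)$-module. The map $a\mapsto a\cdot1$ is the identity on graded rings, so it has a filtered inverse $\kappa$. The operators in the second row commute with those in the first. Hence they correspond to right multiplications, by $\theta_i'=\kappa(y_i)$ and $x_i'=\kappa(x_i+b_i)$. These elements satisfy
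\[
[\theta_i',\theta_l']=[x_i',x_l']=0,\qquad[\theta_i',x_l']=p\delta_{il},
\]
together with $\theta_i'\equiv\theta_i$ modulo $\Fil^2$ and $x_i'\equiv x_i$ modulo $\cI$. By Lemma \ref{lift} with $J=\cI$, there is a unique endomorphism $\sigma$, trivial on $\cO_L$, with $\sigma(x_i)=x_i'$ and $\sigma(\theta_i)=\theta_i'$. It is the identity on $\gr\cA$, so it is an automorphism. The two constructions are mutually inverse and commute with shrinking $U$.

Finally, $\kappa$ maps the ideal $(y)$ onto $\sum\cA\sigma(\theta_i)=\sigma(\cK)$. If $\sigma(\cK)=\cK$, then \eqref{ab} gives $a_i\in(y)$, that is, $\beta_0=0$. If $\beta_0=0$, the operator $y_i+p\pa_{x_i}+a_i$ maps $1$ and $(y)$ into $(y)$. Hence $\kappa^{-1}(\sum f_\alpha\theta^\alpha)\equiv f_0$ modulo $(y)$, and $\kappa((y))=\cK$.
\end{proof}

\begin{proposition}\label{H1}
If $L$ is affine, every $G$-torsor on $L$ is trivial.
\end{proposition}
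\begin{proof}
Let $G^j$ consist of the $\sigma\in G$ with $(\sigma-1)\Fil^i\subset\Fil^{i+j}$ for all $i$. Then $G=G^1=\varprojlim G/G^j$, and $G^j/G^{j+1}$ is central in $G/G^{j+1}$. For a torsor $\mathcal P$, the lifts of a global section of $\mathcal P/G^j$ to $\mathcal P/G^{j+1}$ form a torsor under $G^j/G^{j+1}$. So it suffices to prove that $H^1(L,G^j/G^{j+1})=0$.

For $\sigma\in G^j$, the map $\sigma-1$ induces a derivation of degree $j$ of $\gr\cA$, which vanishes exactly when $\sigma\in G^{j+1}$. Contraction with the symplectic form turns it into a $1$-form on $T^*L$ with coefficients in $\F_p[\pi]/(\pi^n)$. This construction uses no coordinates. In coordinates, the derivation is determined by its values on the $x_i$ and $y_i$. So \eqref{ab} shows, by induction on $j$, that $\sigma\in G^j$ if and only if $\beta(\sigma)\in\Fil^{j+1}$, and that the $1$-form is then the leading term of $\beta(\sigma)$. Since $d$ preserves weights, Proposition \ref{forms} gives
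\[
G^j/G^{j+1}\cong\bigoplus_{k\ge1,\ 0\le r<n,\ k+2r=j+1}\cZ_{k,r}.
\]
Here $\cZ_{k,r}$ is the sheaf of $1$-forms of weight $k$ on $T^*L$ which locally lift to a form $\gamma$ of weight $k$ on $T^*Y$ with $p^{r+1}d\gamma=0$.

We claim that the last condition can be replaced by $d\gamma\equiv0$ modulo $p^m$, for some finite $m$. If $n<\infty$, take $m=n-r-1$. If $n=\infty$, take $m=v_p(k)+1$: when $d\gamma=p^m\delta$, formula \eqref{cartan} shows that $\gamma-p^mk^{-1}\iota\delta$ is closed, and it is congruent to $\gamma$ modulo $p$.

If $m=0$, the sheaf $\cZ_{k,r}$ is quasi-coherent on $L$. Otherwise, let $C$ be the ring of functions $f$ on $Y_m$ with $df=0$. It contains all $p^m$-th powers, so $Y_m\to\Spec C$ is a homeomorphism. Modulo $p^m$ the operator $d$ is $C$-linear, so its kernel, and the image $\cZ_{k,r}$ of that kernel, are quasi-coherent on $\Spec C$. In both cases $H^1$ vanishes.
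\end{proof}

\section{Frobenius descent along an affine Lagrangian}

In this section we prove the extension of Shiho's theorem announced in the introduction. We also verify its hypothesis for curves.

\begin{theorem}\label{A}
Let $L\subset\T$ be an affine smooth Lagrangian and $Y$ a smooth lift of $L$. A descent bimodule exists if and only if $L$ has a quantization, and every quantization $M$ is of the form $P/P\cK$. In this case there is an equivalence
\[
P\otimes_\cA-\colon\ \MIC^{(1)}(Y)^{\qn}\isom\MIC(X)_L
\]
which sends $(\cO_Y/p^j,pd)$ to $M/p^jM$ for all finite $j$.
\end{theorem}

\begin{corollary}\label{Acor}
Let $R=W_n(k)$ with $k$ algebraically closed, and let $d=1$. Then $\MIC^{(1)}(Y)^{\qn}$ and $\MIC(X)_L$ are equivalent for every smooth affine curve $L\subset\T$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{A}]
The necessity is in Proposition \ref{morita}. Let $M$ be a quantization. Since $L$ is affine, $\Gamma(L,M/pM)$ is a finite projective module over $\Gamma(L,\cE/\cJ)$. The ring $\Gamma(L,\cE)$ is the limit of the rings $\Gamma(L,\cE/\cJ^j)$, whose transition maps are surjective with nilpotent kernels. By lifting an idempotent matrix we get a direct summand $P$ of a finite free $\cE$-module with $P/\cJ P\cong M/pM$. By projectivity this isomorphism lifts to $\epsilon\colon P\to M$. So $(P,\epsilon)$ is a cover on the whole of $L$. The torsor of Lemma \ref{torsor} has a global section by Proposition \ref{H1}. This section makes $P$ a descent bimodule pointed by $M$, and Proposition \ref{morita} applies.
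\end{proof}

Corollary \ref{Acor} follows from the next lemma, whose proper case is needed later.

\begin{lemma}\label{exist}
Let $R=W_n(k)$ with $k$ algebraically closed, and let $d=1$. Every smooth closed curve $L\subset\T$ has a quantization.
\end{lemma}
\begin{proof}
We may assume that $X$ and $L$ are connected. By Tsen's theorem, $\cE/\cJ$ has a splitting bundle $\bar M$ on $L$.

Suppose that $L$ is affine. Lift $\bar M$ to a finite projective module $\bar P$ over $\Gamma(L,\cE/p)$. Its submodule $I_L\bar P$ is finite projective, because $I_L$ is invertible. Lift both modules, and the inclusion, to $\Gamma(L,\cE)$. The lifted map is injective modulo $p$, so its cokernel is flat over $\Z/p^n$. This cokernel is a quantization.

Suppose that $L$ is proper. Then $L$ is finite over $X_1'$, the curve $X$ is proper, and $\bar M$ is a vector bundle $E_1$ with connection on $X_1$. Its degree is divisible by $p$. Twisting $\bar M$ by a line bundle of degree one on $L$ changes the Euler characteristic by $p$, so we may assume that $\deg E_1=0$.

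Let $E_j$ be a lift of $E_1$, with its connection, to $X_j$. The obstruction to lifting it to $X_{j+1}$ lies in $H^2_{\mathrm{dR}}(X_1,\End E_1)$. Its trace is the obstruction for $\det E_j$. This trace vanishes: the line bundle $\det E_j$ lifts, a lift has degree zero and hence a connection, and global $1$-forms lift. The trace map on $H^2_{\mathrm{dR}}$ is dual to
\[
k\longrightarrow H^0_{\mathrm{dR}}(X_1,\End E_1)=\Gamma(L,\cO_L),
\]
which is bijective. So the obstruction vanishes.
\end{proof}

\section{Descent along an arbitrary Lagrangian}

In this section $n=\infty$, the prime $p$ is odd, and $L$ need not be affine. We show that the local functors become canonical on a suitable subcategory. The reason is that the elements of $G$ become inner in the ring of differential operators of level zero.

For $1\le j\le\infty$, let $\cC_j(X,L)$ be the category of connections $E$ on $X$ which are flat over $\Z/p^j$ and such that $I_L$ kills $E/pE$. Let $\cC_j(Y)$ be the category of $p$-connections $(N,\nabla)$ on $Y$ which are flat over $\Z/p^j$ and satisfy $\nabla\equiv0$ modulo $p$. Dividing $\nabla$ by $p$ identifies $\cC_\infty(Y)$ with the category of all $p$-torsion free complete connections on $Y$.

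\begin{theorem}\label{B}
Let $M$ be a quantization of a smooth Lagrangian $L$, and let $Y$ be a smooth lift of $L$. If $p=3$, assume that $j=\infty$ or $d=1$. Then $M$ determines an $R$-linear equivalence
\[
\cC_j(Y)\isom\cC_j(X,L)
\]
which sends $(\cO_Y/p^j,pd)$ to $M/p^jM$. It is locally given by any descent bimodule pointed by $M$, and it is compatible with reduction in $j$.
\end{theorem}

\begin{corollary}\label{curves}
Let $k$ be algebraically closed of odd characteristic, and let $X$ be a smooth proper connected curve over $W(k)$. Let $L\subset\T$ be a smooth connected curve, finite of degree $r$ over $X_1'$, and let $Y$ be a lift of $L$. Let $1\le j\le\infty$, and let $\Lambda$ be a $W_j(k)$-algebra flat over $\Z/p^j$. There is an equivalence, functorial in $\Lambda$, between
\begin{enumerate}
\item vector bundles of rank $rs$ with connection on $X_\Lambda$ whose reduction modulo $p$ is killed by $I_L$;
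\item vector bundles of rank $s$ on $Y_\Lambda$ with a $p$-connection which vanishes modulo $p$.
\end{enumerate}
For $j=\infty$, the objects in $(2)$ are the vector bundles of rank $s$ with connection on $Y_\Lambda$.
\end{corollary}

For $s=1$, the Cayley--Hamilton theorem shows that (1) includes every connection whose $p$-curvature has spectral curve $L$. The case $j=s=1$ is the correspondence of \cite{BB,Gr}.

\begin{proof}[Proof of Corollary \ref{curves}]
Choose $M$ by Lemma \ref{exist}. The equivalence of Theorem \ref{B} is $W(k)$-linear, so it extends to objects with an action of $\Lambda$. If $N$ corresponds to $E$, then $E/pE\cong M/pM\otimes_{\cO_L}N/pN$ locally on $L$. Hence $E/pE$ is finitely presented and flat over $\Lambda/p$ with torsion free fibres if and only if $N/pN$ is. On a smooth relative curve these conditions mean local freeness, which then lifts by flatness over $\Z/p^j$. The ranks are as stated because $M/pM$ has rank $p$ on $L$.
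\end{proof}

Let $\hD$ be the $p$-adic completion of the ring of crystalline differential operators on $Y$, and let $\cD_{\le2}$ be its submodule of operators of order at most two. We embed $\cA$ in $\hD$ by $\theta_i\mapsto p\,\pa/\pa x_i$. Put
\[
\cD^\flat=\begin{cases}\cD_{\le2}+p\hD&(p\ge5),\\ \hD&(p=3),\end{cases}
\qquad\cR=\cO_Y+p\cD^\flat .
\]
Then $\cR$ is a subring of $\hD$ containing $\cA$.

\begin{lemma}\label{inner}
For $\sigma\in G$ there is a unique unit $T_\sigma\in\hD$ such that $T_\sigma(1)=1$ and $T_\sigma aT_\sigma^{-1}=\sigma(a)$ for all $a\in\cA$. It is a unit of $\cR$, and $T_{\sigma\sigma'}=T_\sigma T_{\sigma'}$.
\end{lemma}
\begin{proof}
As $\hD$ has no $p$-torsion, an operator which commutes with the $x_i$ is a function. This proves uniqueness, and multiplicativity follows. For the existence we may work in coordinates.

The form $\beta=\beta(\sigma)$ is closed, $\beta_0=0$, and $p$ divides $\beta_1$. By \eqref{cartan} we have $\beta=dH$, where $H=\sum_{k\ge1}k^{-1}\iota\beta_k$. Represent an operator $\sum f_\alpha\pa^\alpha\in\hD$ by its symbol $\sum f_\alpha\eta^\alpha$, a restricted power series in $O\{\eta\}$. Embed $Q$ in $O\{\eta\}$ by $y_i=p\eta_i$.

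The term of weight $k$ of $H/p$ is $p^{k-1}/k$ times a polynomial of degree $k$ in $\eta$, and for $k=1$ it has an additional factor $p$. The numbers $p^{k-1}/k$ tend to zero. They are divisible by $p$ for $k\ge2$, and by $p^2$ if $k\ge3$ and $p\ge5$. Thus $H/p$ is the symbol of an element of $p\cD^\flat$. Since $p$ is odd, $\tau=\exp(H/p)$ converges and is congruent to $1+H/p$ modulo $p^2$. It is therefore the symbol of an element $T\in1+p\cD^\flat$, which is a unit of $\cR$. We have $T(1)=\tau|_{\eta=0}=1$.

On symbols, left multiplication by $f$ and $\theta_i$, and right multiplication by $\theta_i$ and $x_i$, are given by \eqref{ops} with $\beta=0$. Since $p\,d\tau=\tau\beta$, multiplication by $\tau$ intertwines the operators \eqref{ops} for $\beta$ with those for $0$. So the map $\cA\to\hD$, $a\mapsto\tau\kappa^{-1}(a)$, is left $\cA$-linear and sends $1$ to $T$. It carries right multiplication by $\sigma(x_i)$ and $\sigma(\theta_i)$ to right multiplication by $x_i$ and $\theta_i$. This means that
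\[
\sigma(x_i)T=Tx_i,\qquad\sigma(\theta_i)T=T\theta_i .
\]
The homomorphisms $f\mapsto\sigma(f)$ and $f\mapsto TfT^{-1}$ from $O$ to $\hD$ agree on the $x_i$, and both reduce to the inclusion modulo $p$. By Lemma \ref{lift} they are equal.
\end{proof}

\begin{lemma}\label{action}
Under the hypothesis of Theorem \ref{B}, the action of $\cA$ on $N\in\cC_j(Y)$ extends to an action of $\cR$, functorially in $N$ and compatibly with reduction in $j$.
\end{lemma}
\begin{proof}
For $j=\infty$ the whole ring $\hD$ acts. Let $j$ be finite. By flatness $\nabla=p\nabla'$, where $\nabla'$ is a possibly non-integrable connection on $N/p^{j-1}N$. Its curvature $\varrho$ is killed by $p$, since $\nabla$ is integrable. So $\hD$ acts on $N/p^{j-2}N$, which we take to be zero if $j=1$.

We attach to $D\in\cD^\flat$ an endomorphism $[D]$ of $N/p^{j-1}N$. If $d=1$, then $\varrho=0$ and we use the action given by $\nabla'$. If $p\ge5$, we define $[\,\cdot\,]$ on $\cD_{\le2}$ by
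\[
[f]=f,\qquad[\xi]=\nabla'_\xi,\qquad[\xi\xi']=\nabla'_\xi\nabla'_{\xi'}-\tfrac12\varrho(\xi,\xi')
\]
for functions $f$ and vector fields $\xi,\xi'$. This respects the relations of $\cD_{\le2}$, because $\varrho$ is the curvature and is $\cO_Y$-linear in all arguments. We let $[pD]$ be $p$ times the action of $D$ on $N/p^{j-2}N$. The two rules agree on $p\cD_{\le2}$, as $p\varrho=0$.

In each case $[fDf']=f[D]f'$, and $[D]$ induces the usual action on $N/p^{j-2}N$. Let $pD$ act on $N$ by
\[
N\longrightarrow N/p^{j-1}N\overset{[D]}{\longrightarrow}N/p^{j-1}N\overset{p}{\longrightarrow}N .
\]
The composite of the actions of $pD'$ and $pD$ is $p^2$ times the action of $DD'$ on $N/p^{j-2}N$, which is the action of $p^2DD'$. So we have an action of $\cR$. It extends that of $\cA$, because $\theta_i$ acts correctly and $\cI^j$ acts by zero in both actions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
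By Proposition \ref{local}, pointed descent bimodules $(P,\epsilon)$ exist locally. Each of them gives an equivalence $\cC_j(Y)\to\cC_j(X,L)$ over its open set, as in Proposition \ref{morita}. Both categories are stacks on $L$. So it suffices to construct isomorphisms between these functors which satisfy the cocycle condition.

Let $(P',\epsilon')$ be a second pointed descent bimodule. By Lemma \ref{torsor}, there is locally an $\cE$-linear isomorphism $g\colon P\to P'$ with $\epsilon'g=\epsilon$, and $g(qa)=g(q)\sigma(a)$ for some $\sigma\in G$. By Lemmas \ref{inner} and \ref{action}, the formula
\begin{equation}\label{glue}
P\otimes_\cA N\longrightarrow P'\otimes_\cA N,\qquad q\otimes\nu\mapsto g(q)\otimes T_\sigma\nu
\end{equation}
defines an $\cE$-linear isomorphism, functorial in $N$.

Any other choice of $g$ has the form $g'(q)=g(qc)$, with $c$ a unit in $1+\cK$. It corresponds to $\sigma'(a)=\sigma(c^{-1}ac)$. Since $c(1)=1$, uniqueness gives $T_{\sigma'}=T_\sigma c^{-1}$. Hence
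\[
g'(q)\otimes T_{\sigma'}\nu=g(q)\otimes\sigma(c)T_\sigma c^{-1}\nu=g(q)\otimes T_\sigma\nu .
\]
So \eqref{glue} does not depend on $g$, and it is defined wherever $P$ and $P'$ are. The cocycle condition follows from $T_{\sigma\sigma'}=T_\sigma T_{\sigma'}$. Finally $T_\sigma(1)=1$ and $\epsilon'g=\epsilon$, so the identifications $P\otimes_\cA\cO_Y\cong M$ glue.
\end{proof}

\section{The necessity of a lift of Frobenius}

In this section we show that the affineness in Theorem \ref{A}, and the lift of Frobenius in Shiho's theorem, cannot be dropped.

Let $R=W_n(k)$ with $k$ algebraically closed. For finite $j\le n$, an \emph{equivalence modulo $p^j$} means a $W(k)$-linear equivalence of stacks on $L$ between the objects killed by $p^j$ in $\MIC^{(1)}(Y)^{\qn}$ and those in $\MIC(X)_L$. No compatibility with tensor products is required.

\begin{theorem}\label{C}
\begin{enumerate}
\item Let $L$ be the zero section and $n\ge3$. Suppose that there is an equivalence modulo $p^3$ which is $\cO_{X_1'}$-linear on the objects killed by $p$. Then $X_1$ lifts to $W_2(k)$ together with its Frobenius.
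\item Let $n=\infty$, let $X$ be a proper connected curve of genus $g\ge2$, and let $L$ be a smooth connected curve, finite of degree $r$ over $X_1'$. For no lift $Y$ is there an equivalence modulo $p^2$. An equivalence modulo $p$ exists if and only if $r=1$.
\end{enumerate}
\end{theorem}

Shiho's functor has the linearity required in (1), so (1) is a converse to his theorem. In both cases $L$ has a quantization, by Lemma \ref{exist} in case (2). So we may use the idempotents $e$ from the proof of Proposition \ref{local}.

\begin{lemma}\label{ring}
An equivalence modulo $p^j$ induces an isomorphism of sheaves of $k$-algebras $\varphi\colon\cA/p\to\hO$ which is the identity on $\cO_L$. Locally the equivalence is given by an isomorphism of $W(k)$-algebras $\phi\colon\cA/p^j\to e\cE e/p^j$ lifting $\varphi$, and $\phi$ is unique up to an inner automorphism.
\end{lemma}
\begin{proof}
The sheaves $\cA/p$ and $\hO$ are the centres of the two stacks of objects killed by $p$. This gives $\varphi$. On an affine open set, the ideals of $L$ in these two rings are their Jacobson radicals, so they correspond. The induced automorphism of $\cO_L$ preserves values at closed points, so it is the identity.

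Now regard discrete $\cE$-modules as modules over $\cA'=e\cE e$, and put $\cI'=e\cJ e$. We work modulo $p^j$ on an affine open set. The objects killed by $\cI$ correspond to those killed by $\cI'$. Taking iterated extensions, the same holds for $\cI^i$ and $\cI'^i$. So $\cA/\cI^i$ corresponds to a finitely generated projective generator $P_i$ over $\cA'/\cI'^i$, and $P_{i+1}/\cI'^iP_{i+1}=P_i$. The module $P_1$ is a line bundle, which is trivial after shrinking. Then the $P_i$ have compatible generators, unique up to a unit of $\cA'$. Passing to endomorphism rings and to the limit gives $\phi$.
\end{proof}

For the zero section and $M=\cO_X$, we take $u_i=t_i$ to be units and $w_i=v_i=\pa_i$ in Proposition \ref{local}. Then $s$ is the pull-back by $\T\to L$, and $z_i$ is the fibre coordinate $\xi_i=\pa_i^p$. We identify $e\cE e$ with $\cA$ by \eqref{chi}. Thus $\phi$ becomes an automorphism, and
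\begin{equation}\label{xi}
\xi_i=x_i^{p-1}\theta_i^p-\theta_i\quad\text{in }\cA/p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{C} (1)]
We may take $n=3$. Locally $\phi\in\widetilde G$, and $\beta=\beta(\phi)$ satisfies $d\beta\equiv0$ modulo $p^2$. By the linearity, $b_i\equiv0$ modulo $p$. Then $\pa_{y_l}a_i\equiv0$ as well. Since $a_i\in\Fil^2$, we get
\[
\beta\equiv\sum_ly_l^p\gamma_l+(\text{terms of weight}>p)\pmod p,
\]
with $1$-forms $\gamma_l$ on an open subset of $L$. We have $\iota\beta_p=pH$ for a polynomial $H$ of degree $p$ in $y$. Formula \eqref{cartan} gives $\beta_p\equiv dH$ modulo $p$. So $\gamma_l$ is the differential of the coefficient of $y_l^p$ in $H$, and in particular it is exact.

By \eqref{ab} and \eqref{xi},
\[
\sum_i\varphi(\theta_i)\,dx_i\equiv-\sum_i\xi_i\,dx_i-\sum_l\xi_l^p\,(x_l^{p-1}dx_l-\gamma_l)\pmod{I_L^{p+1}} .
\]
Since $\varphi$ is $\cO_L$-linear, the left side is a globally defined section of $\hO\otimes\Omega_L^1$. Its component of degree $p$ therefore defines a global $p$-linear map $\zeta\colon\Omega^1_L\to\Omega^1_L$ with $\zeta(dx_l)=x_l^{p-1}dx_l-\gamma_l$. This map takes values in closed forms and splits the Cartier operator.

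It is known that such a splitting gives a lift of $L$ with its Frobenius (cf.\ \cite[Appendix]{MS}); we recall why. On a local lift of $L$ to $W_2(k)$, changing a lift $F$ of Frobenius by $ph$, with $h\colon\Omega^1_L\to\cO_L$ a $p$-linear map, changes $dF/p$ by $dh$. So locally we can arrange that $dF/p=\zeta$. Two such $F$ differ by an $h$ with values in $p$-th powers, hence are conjugate by a unique automorphism trivial modulo $p$. So the local pairs glue. As $k$ is perfect and $L=X_1'$, we get a lift of $X_1$ with its Frobenius.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} (2)]
Let $h\colon L\to X_1'$ be the projection, and suppose first that $r\ge2$. An isomorphism $\varphi$ gives a retraction of the first infinitesimal neighbourhood of $L$ in $\T$ onto $L$. So the normal bundle of $L$ embeds in $T_\T|_L$. The normal bundle is $h^*(\Omega^1_{X_1'})^{\otimes r}$, of degree $r^2(2g-2)$. But $T_\T|_L$ is an extension of line bundles of degrees $\pm r(2g-2)$. This is a contradiction.

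Let $r=1$. A quantization is then a line bundle with connection. Tensoring with its inverse, we may assume that $L$ is the zero section, so that $\hO=\prod_iT_L^{\otimes i}\cong\cA/p$. The splitting of $\cD/p$ on $L$ extends to the formal neighbourhood, since the obstructions lie in the groups $H^2(L,T_L^{\otimes i})=0$. So an equivalence modulo $p$ exists.

Assume that one exists modulo $p^2$. We have $H^0(L,T_L^{\otimes i})=0$ for $i>0$. The automorphism $\varphi$ acts on $T_L$ by a scalar $\lambda\in k^\times$, and we claim that it is the homothety of ratio $\lambda$. Otherwise, after dividing by this homothety, the leading term of $\varphi-1$ would be a non-zero global derivation of $\Sym T_L$ of some degree $i\ge1$. But such derivations form an extension of $T_L^{\otimes(i+1)}$ by $T_L^{\otimes i}$, which has no sections.

The rings $\cA$ and $e\cE e$ are $p$-torsion free and commutative modulo $p$. So $\{a,b\}=[a,b]/p$ is a well-defined biderivation on their reductions modulo $p^2$. Since $p\{a,b\}=[a,b]$ is preserved by $\phi$, we can write
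\[
\phi^{-1}\{\phi a,\phi b\}-\{a,b\}=p\,\delta(a,b)
\]
for an alternating biderivation $\delta$ of $\cA/p$. Inner automorphisms modulo $p^2$ lift, so they preserve the bracket. A change of $e$ replaces $e\cE e$ by an isomorphic $W(k)$-algebra, by Lemma \ref{torsor}. Hence $\delta$ is globally defined. As $d=1$, we have $\delta=c\,\{\ ,\ \}$ for a global section $c$ of $\cA/p$, and so $c\in k$.

We now compute locally. Put $\vartheta=x\theta$, so that $\{\vartheta,x\}=x$. We have
\begin{equation}\label{br}
\{\phi(\vartheta),\phi(x)\}=(1+pc)\,\phi(x).
\end{equation}
By \eqref{xi}, $\phi(x)\equiv x$ and $\phi(\vartheta)\equiv\lambda(\vartheta^p-\vartheta)$ modulo $p$. Then \eqref{br} modulo $p$ gives $\lambda=-1$. Write $\phi(x)=x+pa$ and $\phi(\vartheta)=\vartheta-\vartheta^p+pb$. From $\vartheta x=x(\vartheta+p)$ we get
\[
\{\vartheta^p,x\}=x\,\frac{(\vartheta+p)^p-\vartheta^p}{p}\equiv p\,x(\vartheta^{p-1}+c_0)\pmod{p^2},
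\]
where $c_0=1$ if $p=2$ and $c_0=0$ otherwise. In the coordinates $x,\vartheta$ of $\cA/p$, equation \eqref{br} becomes
\[
\frac{\pa b}{\pa\vartheta}+x\,\frac{\pa(a/x)}{\pa x}=\vartheta^{p-1}+c_0+c .
\]
The first term has no coefficient in degree $p-1$ in $\vartheta$. Comparing these coefficients, we find a function $f$ on an open subset of $L$ with $df=dx/x$. This is impossible, because the Cartier operator kills $df$ and fixes $dx/x$.
\end{proof}

\begin{remark}
For $r\ge2$ the proof uses only the first infinitesimal neighbourhood of $L$. So already for $j=1$, the condition in Theorem \ref{B} that $I_L$ kills $E/pE$ cannot be weakened to the same condition for $I_L^2$.
\end{remark}

\begin{thebibliography}{BGKP}
\bibitem[BC]{BC} V.~Baranovsky and T.~Chen, \emph{Quantization of vector bundles on Lagrangian subvarieties}, arXiv:1701.01542.
\bibitem[BGKP]{BGKP} V.~Baranovsky, V.~Ginzburg, D.~Kaledin and J.~Pecharich, \emph{Quantization of line bundles on Lagrangian subvarieties}, arXiv:1403.3493.
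\bibitem[BK]{BK} A.~Belov-Kanel and M.~Kontsevich, \emph{Automorphisms of the Weyl algebra}, Lett. Math. Phys. 74 (2005), 181--199.
\bibitem[Be]{Be} P.~Berthelot, \emph{$\cD$-modules arithm\'etiques II. Descente par Frobenius}, M\'em. Soc. Math. Fr. 81 (2000).
\bibitem[BB]{BB} R.~Bezrukavnikov and A.~Braverman, \emph{Geometric Langlands correspondence for $\cD$-modules in prime characteristic: the $GL(n)$ case}, Pure Appl. Math. Q. 3 (2007).
\bibitem[BMR]{BMR} R.~Bezrukavnikov, I.~Mirkovi\'c and D.~Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008), 945--991.
\bibitem[Bh]{Bh} B.~Bhatt, \emph{Non-abelian $p$-adic Hodge theory and stacks}, arXiv:2611.13877.
\bibitem[DS]{DS} A.~D'Agnolo and P.~Schapira, \emph{Quantization of complex Lagrangian submanifolds}, Adv. Math. 213 (2007).
\bibitem[Do]{Do} C.~Dodd, \emph{The $p$-cycle of holonomic $\cD$-modules and quantization of exact algebraic Lagrangians}, arXiv:1510.05734.
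\bibitem[Fe]{Fe} S.~Fersi, \emph{Lifting the local logarithmic Cartier transform modulo $p^n$}, arXiv:2611.20395.
\bibitem[Gr]{Gr} M.~Groechenig, \emph{Moduli of flat connections in positive characteristic}, Math. Res. Lett. 23 (2016).
\bibitem[GLQ]{GLQ} M.~Gros, B.~Le Stum and A.~Quir\'os, \emph{Twisted differential operators of negative level and prismatic crystals}, arXiv:2010.04433.
\bibitem[MT]{MT} R.~Mamani-Velasco and A.~Tikaradze, \emph{Representations of the Weyl algebra modulo $p^2$}, arXiv:2611.11575.
\bibitem[MS]{MS} V.~B.~Mehta and V.~Srinivas, \emph{Varieties in positive characteristic with trivial tangent bundle}, with an appendix by M.~V.~Nori and V.~Srinivas, Compositio Math. 64 (1987).
\bibitem[Mu]{Mu} J.~Mundinger, \emph{Quantization of restricted Lagrangian subvarieties in positive characteristic}, arXiv:2106.09912.
\bibitem[Og]{Og} A.~Ogus, \emph{Crystalline prisms: reflections and diffractions, present and past}, arXiv:2204.06621.
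\bibitem[OV]{OV} A.~Ogus and V.~Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES 106 (2007), 1--138.
\bibitem[Sh]{Sh} A.~Shiho, \emph{Notes on generalizations of local Ogus--Vologodsky correspondence}, arXiv:1206.5907.
\bibitem[SV]{SV} A.~Stewart and V.~Vologodsky, \emph{On the center of the ring of differential operators on a smooth variety over $\Z/p^n\Z$}, arXiv:1104.2858.
\bibitem[Te]{Te} G.~Terentiuk, \emph{Ogus--Vologodsky equivalence via stacks}, arXiv:2604.04317.
\bibitem[Xu]{Xu} D.~Xu, \emph{Lifting the Cartier transform of Ogus--Vologodsky modulo $p^n$}, arXiv:1705.06241.
\bibitem[Yu]{Yu} J.~Yu, \emph{A conjecture of Bhatt--Lurie and weakly $p$-nilpotent Hodge--Tate stacks}, arXiv:2410.06630.
\end{thebibliography}

\end{document}
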